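\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Bernoulli Disjointness via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 37B10, 05B40}
\keywords{Disjointness, minimal flows, Bernoulli shift, separated covering property}

\begin{document}

\begin{abstract}
A theorem of Glasner, Tsankov, Weiss, and Zucker states that the Bernoulli shift of an infinite discrete group is disjoint from all minimal flows of that group. Bernshteyn gave a short proof based on the Lov\'asz Local Lemma. We give a self-contained one-page proof that needs neither the Local Lemma nor any probability. It uses the pigeonhole principle to treat a finite piece of a single orbit, and then repeats the resulting pattern along a maximal packing of the group.
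\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite discrete group $\Gamma$, of any cardinality. By a \emphd{$\Gamma$-flow} we mean a nonempty compact Hausdorff space on which $\Gamma$ acts by homeomorphisms. A flow is \emphd{minimal} if all its orbits are dense. The \emphd{Bernoulli shift} is the product space $2^\Gamma = \set{0,1}^\Gamma$ with the action
\[
	(\gamma \cdot y)(\delta) \,\defeq\, y(\delta\gamma) \qquad (\gamma, \delta \in \Gamma,\ y \in 2^\Gamma).
\]
Following Furstenberg \cite{Fur}, call a set $Z \subseteq X \times Y$ a \emphd{joining} of the flows $X$ and $Y$ if it is closed, is invariant under the diagonal action, and projects onto both factors. When no proper subset of $X \times Y$ is a joining, the two flows are called \emphd{disjoint}, and we write $X \perp Y$.

This note gives an elementary proof of the following theorem.

\begin{theo}[{Glasner--Tsankov--Weiss--Zucker \cite{GTWZ}}]\label{theo:disj}
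	Every minimal $\Gamma$-flow $X$ satisfies $X \perp 2^\Gamma$.
\end{theo}

The case $\Gamma = \mathbb{Z}$ goes back to Furstenberg \cite{Fur}. Further classes of groups were handled by Glasner and Weiss \cite{GW} and by Zucker \cite{Zuc}.

The proof in \cite{GTWZ} splits into cases according to the structure of $\Gamma$, and one case builds on the construction of proximal flows by Frisch, Tamuz, and Vahidi Ferdowsi \cite{FTV}. The simplest earlier proof that we know of is due to Bernshteyn \cite{Ber}. He shows that if $V \subseteq 2^\Gamma$ is nonempty and open, then $F \cdot V$ contains an orbit for every sufficiently large finite set $F \subset \Gamma$. This requires meeting infinitely many overlapping constraints, one for each element of $\Gamma$, which he does with the Lov\'asz Local Lemma.

We bypass that auxiliary result, and do not reprove it. In our argument there are only finitely many constraints, and they can be met greedily. We work with the \emph{separated covering property}, which is known to be equivalent to disjointness from $2^\Gamma$ \cite[Proposition~2.5]{GTWZ}. Given $D \subseteq \Gamma$, call a set $S \subseteq \Gamma$ \emphd{$D$-separated} if the translates $D\sigma$, $\sigma \in S$, are pairwise disjoint.

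\begin{theo}[{Separated covering property \cite{GTWZ}}]\label{theo:cover}
	Let $U$ be a nonempty open subset of a minimal $\Gamma$-flow $X$, and let $D \subset \Gamma$ be finite and nonempty. Then there is a $D$-separated set $S \subseteq \Gamma$ such that $S \cdot x$ meets $U$ for every $x \in X$.
\end{theo}

In \S\ref{sec:reduction} we recall the short passage from Theorem~\ref{theo:cover} to Theorem~\ref{theo:disj}, which is essentially that of \cite[Proposition~4.1]{GW} and \cite[Proposition~2.5]{GTWZ}. In \S\ref{sec:greedy} we prove the one estimate we need. Our contribution is the direct proof of Theorem~\ref{theo:cover} in \S\ref{sec:cover}. No cited result is used in the proofs.

The closest precedent for our method is \cite[\S3]{FTV}. There, for groups with infinite conjugacy classes, a finite pattern is found by playing an exponentially small failure probability against a polynomial number of requirements, and is then copied along a maximal packing. We follow the same two-step plan, but fit the pattern to one point of the given flow and let minimality take care of all the others. The property of maximal packings that we use is standard: it is the idea behind Ruzsa's covering lemma \cite{Ruz}, and it also appears as \cite[Lemma~2.2(iii)]{GTWZ}.

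\section{Derivation of Theorem~\ref{theo:disj} from Theorem~\ref{theo:cover}}\label{sec:reduction}

Consider a joining $Z$ of a minimal flow $X$ with $2^\Gamma$. As $Z$ is closed, it suffices to show that it meets $U \times V$ whenever $U \subseteq X$ and $V \subseteq 2^\Gamma$ are nonempty and open. Choose a nonempty finite set $D \subset \Gamma$ and a map $\phi \colon D \to \set{0,1}$ all of whose extensions to $\Gamma$ lie in $V$, and let $S$ be given by Theorem~\ref{theo:cover}. Since $S$ is $D$-separated, there is $y \in 2^\Gamma$ with
\[
	y(\delta\sigma) \,=\, \phi(\delta) \qquad \text{for all } \delta \in D \text{ and } \sigma \in S.
\]
Thus $S \cdot y \subseteq V$. Pick $x \in X$ with $(x,y) \in Z$, and then $\sigma \in S$ with $\sigma \cdot x \in U$. The point $\sigma \cdot (x,y)$ belongs to $Z \cap (U \times V)$. \qed

\section{Greedy covering}\label{sec:greedy}

The next lemma is the familiar estimate for the greedy set cover algorithm \cite{Joh,Ste,Lov}.

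\begin{lemma}\label{lemma:greedy}
	Let $\mathcal{U}_1, \ldots, \mathcal{U}_n$ be covers of a finite set $P$, each consisting of at most $t$ sets, where $t \geq 1$. If $|P|(1 - 1/t)^n < 1$, then there are $U_i \in \mathcal{U}_i$ such that $P \subseteq U_1 \cup \cdots \cup U_n$.
\end{lemma}
\begin{proof}
	Choose $U_1, \ldots, U_n$ in turn. By the pigeonhole principle, we can take $U_i \in \mathcal{U}_i$ to contain at least a $1/t$ fraction of the points of $P$ not yet covered. At the end, the number of uncovered points is at most $|P|(1-1/t)^n < 1$, so it is zero.
\end{proof}

\section{Proof of Theorem~\ref{theo:cover}}\label{sec:cover}

By minimality and compactness, there is a finite set $T \subset \Gamma$ with $T^{-1} \cdot U = X$. Take $n \geq 1$ so large that
\begin{equation}\label{eq:n}
	n^2 \, |DT|^2 \, (1 - 1/|T|)^n \,<\, 1.
\end{equation}
Choose $\lambda_1, \ldots, \lambda_n \in \Gamma$ so that the sets $DT\lambda_i$ are pairwise disjoint. This is possible because $\Gamma$ is infinite and each choice rules out only finitely many elements. Put
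\[
	E \,\defeq\, DT\lambda_1 \cup \cdots \cup DT\lambda_n.
\]

Fix a point $x_0 \in X$. The set $E^{-1}E \cdot x_0$ has at most $|E|^2 = n^2|DT|^2$ points. For each $i$, the sets $\alpha^{-1} \cdot U$ with $\alpha \in T\lambda_i$ cover $X$, since their union is $\lambda_i^{-1}T^{-1} \cdot U$. By \eqref{eq:n}, Lemma~\ref{lemma:greedy} applies to these $n$ covers with $t = |T|$ and $P = E^{-1}E \cdot x_0$. It gives elements $\alpha_i \in T\lambda_i$ such that
\begin{equation}\label{eq:local}
	E^{-1}E \cdot x_0 \,\subseteq\, A^{-1} \cdot U, \qquad \text{where } A \defeq \set{\alpha_1, \ldots, \alpha_n}.
\end{equation}

By Zorn's lemma, there is an inclusion-maximal $E$-separated set $C \subseteq \Gamma$. We show that $S \defeq AC$ has the two required properties. The sets $D\alpha_i \subseteq DT\lambda_i$ are pairwise disjoint subsets of $E$, and the sets $Ec$, $c \in C$, are pairwise disjoint. Hence the sets $D\alpha_i c$ are pairwise disjoint, that is, $S$ is $D$-separated.

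Now let $x \in X$. Since $E$ is finite, the set
\[
	W \,\defeq\, \set{w \in X \,:\, E^{-1}E \cdot w \subseteq A^{-1} \cdot U}
\]
is open, and it contains $x_0$ by \eqref{eq:local}. Minimality therefore gives $\gamma \in \Gamma$ with $\gamma \cdot x \in W$. As $C$ is maximal, $E\gamma$ meets $Ec$ for some $c \in C$. Then $c \in E^{-1}E\gamma$, and so
\[
	c \cdot x \,\in\, E^{-1}E \cdot (\gamma \cdot x) \,\subseteq\, A^{-1} \cdot U.
\]
Thus $\alpha c \cdot x \in U$ for some $\alpha \in A$, which shows that $S \cdot x$ meets $U$. \qed

\end{document}
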